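\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\qlow}{\underline q}
\newcommand{\one}{\mathbf 1}

\title{Worst-Case Information in Conflict Escalation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties fight a war of attrition until one concedes or a random disaster
destroys both payoffs. We find the lowest probability of peace over all
information structures and all equilibria. Benefits may be interdependent,
and signals may be correlated, unequal, and received during the crisis. For
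every exchangeable prior this floor has a closed form. With independent
benefits it is attained when each party learns its opponent's benefit and
nothing about its own, and it is approached by games with a unique
equilibrium. With a common benefit and signals received in advance, we
characterize exactly the possible distributions of the length of the
confrontation. If the mean benefit is $\mu$, the sharp lower bound on peace
is then $(1-e^{-\mu})/\mu$. It rises to the no-information level $2/(2+\mu)$
if signals are independent, or if they are conditionally i.i.d.\ and play is
symmetric. It falls to $e^{-\mu/2}$ if news can arrive during the crisis.
\end{abstract}

\section{Introduction}

A government in a crisis acts on reports of many kinds. Some concern what
victory would be worth to it, some what victory would be worth to its rival,
and some a prize that both value alike. The two sides' reports may share a
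source, and more arrive while the risk of disaster builds. An outside
observer may know the distribution of the stakes, but seldom knows who has
been told what.

\citet{N1} asked how information changes brinkmanship. \citet{SW} answer the
question for one kind of information. If benefits are independent and both
parties learn more about their own before the crisis, peace becomes more
likely, so ignorance is the worst case among these symmetric structures. They
name private values as their most important restriction, and they set aside
learning during the crisis. We ask how dangerous information can be when its
content, its recipients and its timing are all unrestricted.

We keep their game. Each party decides when to concede. The conceder gets a
safe payoff, the other party gets that payoff plus its benefit, and both get
nothing if disaster comes first. The benefits can have any bounded
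exchangeable distribution. Neither information nor play need be symmetric.

Our main result gives, for every such prior, the exact range of the
probability of peace (Theorem~\ref{floor}). At the bottom of the range,
disputes are settled in decreasing order of their stakes. A party tolerates
risk only in return for a chance of prevailing. When the prize is large, a
small chance is enough, so concessions can be rare. Settling the large
disputes first therefore makes concessions slowest at the start, when the
most confrontations are still exposed to disaster.

With independent benefits the worst case is simple: each party learns its
opponent's benefit and nothing else (Theorem~\ref{opponent}). No correlation
of signals and no schedule of disclosures is more dangerous. The resulting
probability of peace is given by the formula of Sorokin and Winter with the
quantile function reversed, and their comparative static reverses with it.
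The conclusion does not depend on choosing a bad equilibrium. A slight change
in the signals makes nearly the same outcome the only one selected by the
wild-type refinement they use.

A common benefit calls for a different argument. If all information arrives
in advance, a party that is about to concede values the prize as much as the
winner does, and it may be tempted to hold out. We pair a delayed concession
by one party with an earlier concession by the other, so that the unknown
prize cancels from the sum of their gains. This restricts behavior in every
equilibrium, monotone or not. It yields an exact description of the possible
distributions of the length of the confrontation (Theorem~\ref{common}). It
also shows that ignorance remains the worst case in the standard common-value
signal models, although for every nondegenerate prior some other signals are
worse than none (Theorem~\ref{ignorance}).

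\subsection*{Related literature}

The model of brinkmanship comes from \citet{Schelling} and \citet{N1}, and
the closest paper is \citet{SW}. On a suitable clock the game is a discounted
war of attrition, as in \citet{PS}. Such games have many equilibria
\citep{NR,CM}. Our lower bounds cover all of them.

Work on attrition with interdependent values has proceeded by solving
particular signal models. \citet{KM} treat affiliated signals under a
condition that ensures a monotone equilibrium. \citet{CMV} treat binary
signals and show that monotonicity can fail. Our results on a common benefit
do not require solving for equilibrium. Two properties that we derive have
precedents in narrower settings: the declining hazard rate of duration under
independent private values \citep{MW}, and the equality of the two bid
distributions in common-value all-pay auctions \citep{Siegel}.

Bounding outcomes across information structures is the program of
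\citet{BM}. \citet{BBM} carry it out for the first-price auction. We borrow
two ideas from them: to retain only deviations that pool a range of actions,
and to construct independent signals whose extreme value determines the
highest valuation. Our common-benefit construction uses Schur-constant
distributions \citep{Barlow}. As in \citet{BD}, the value in it depends on
the sum of the signals.

That the promise of information can keep an agent waiting is known from
\citet{ES} and \citet{KS}. The multiplier argument for Theorem~\ref{floor}
follows the method that \citet{KSZ} develop for one agent.
\citet{Szydlowski} studies a sender who prolongs a war of attrition by public
disclosures about relative strength. We allow arbitrary private signals about
benefits, and find that with independent benefits delayed disclosure adds
nothing to the worst case. To our knowledge, sharp bounds on peace over all
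information structures have not been obtained before.

Section~\ref{sec:model} sets out the game. Section~\ref{sec:floor} finds the
floor and the information that attains it, Section~\ref{sec:common} treats a
common benefit, and Section~\ref{sec:discussion} concludes. All proofs are in
the Appendix.

\section{Model and equilibrium}\label{sec:model}

\subsection{Benefits, information, and payoffs}

Party $i\in\{1,2\}$ has a benefit $\theta_i$ from prevailing, which it need
not know. Its opponent is $j$.

\begin{assumption}[The prior]
The law $P$ of $(\theta_1,\theta_2)$ is supported in $[0,\bar\theta]^2$ for
some finite $\bar\theta$, is unchanged when the coordinates are exchanged,
and has mean $\mu=E[\theta_i]>0$.
\end{assumption}

Write $M=\max\{\theta_1,\theta_2\}$ and $L=\min\{\theta_1,\theta_2\}$. Let
$F_M$ and $Q_M$ be the distribution and quantile functions of $M$.

Following \citet{SW}, we measure escalation by accumulated disaster hazard.
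The disaster threshold is independent of benefits and information, and level
$t$ is survived with probability $e^{-t}$.

An \emph{information structure} is a probability space carrying
$(\theta_1,\theta_2)\sim P$ and a filtration $(\mathcal F^i_t)_{t\geq0}$ for
each party. The filtration records what the party will have learned if the
confrontation reaches $t$, including any private randomization. Information
is \emph{static} if $\mathcal F^i_t$ is generated, for all $t$, by one signal
$s_i$.

A strategy is an $\mathcal F^i$-stopping time $a_i\in[0,\infty]$, the level
at which $i$ concedes. We call $\tau=\min\{a_1,a_2\}$ the \emph{duration}; it
is the length of the confrontation if disaster does not interrupt it. The
conceder receives $1$, a winner $i$ receives $1+\theta_i$, and disaster gives
both $0$. With ties broken at random, party $i$'s utility is
\[
U_i=E\bigl[e^{-\tau}(1+\omega_i\theta_i)\bigr],\qquad
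\omega_i=\omega(a_i,a_j):=\one\{a_i>a_j\}+\tfrac12\one\{a_i=a_j\}.
\]
\emph{Equilibrium} means Nash equilibrium. Conceding at once guarantees
$U_i\geq1$.

\subsection{The probability of peace}

Peace occurs if someone concedes before disaster, which has probability
$q=E[e^{-\tau}]$. For a bounded measurable $\nu\geq0$ on $(0,1)$, define
\[
\mathcal Q[\nu]=2\int_0^1(1-u)
\exp\left[-\int_0^u\frac{\nu(z)}{1-z}\,dz\right]du.
\]
Two benchmarks come from \citet{SW}. Suppose benefits are independent draws
from a distribution $F$ with a continuous positive density on an interval,
and each party knows its own. Then the symmetric equilibrium has
$q=\mathcal Q[F^{-1}]$. If instead the parties know nothing, each concedes at
rate $1/\mu$ in the symmetric equilibrium, and $q=2/(2+\mu)$.

\section{General information}\label{sec:floor}

\subsection{The floor on peace}

Define
\[
\qlow[P]=\mathcal Q[\nu_P],\qquad \nu_P(u)=Q_M\bigl((1-u)^2\bigr).
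\]

\begin{theorem}[The floor on peace]\label{floor}
Across all information structures and all equilibria, the set of
probabilities of peace is exactly $[\,\qlow[P],1]$. If $M$ has no atoms, then
in every equilibrium attaining $\qlow[P]$ both utilities equal $1$ and,
almost surely, the winner's benefit is $M$ and
\[
\tau=\frac12\int_M^{\bar\theta}\frac{z\,dF_M(z)}{F_M(z)}.
\]
\end{theorem}

At the floor the prize goes to the party that values it more, yet the risk of
disaster uses up its whole value. The less there is to win, the longer the
parties fight.

To see where the formula comes from, suppose that the winners at level $t$
gain $y$. A party is just willing to continue if its opponent concedes at
rate $1/y$, so disputes end at rate $2/y$. Any order of settling the disputes
that follows this rule has the same expected duration. The decreasing order
puts the slow rates first, and it gives $\mathcal Q[\nu_P]$.

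That calculation does not yet give a bound, because the parties need not be
indifferent at every level. They might endure a stretch with no concessions
in return for a reward later. The proof rules out any gain from such schemes
by weighting the deviations ``concede no later than $t$'' appropriately. The
floor is attained by a public announcement that names the winner at a random
level.

\subsection{Information about the opponent}

With independent benefits no announcement is needed. To state the result, we
recall the \emph{wild-type perturbation} of \citet{NR}. Independently of
everything else, each party is ordinary with probability $c\in(0,1)$ and
otherwise never concedes.

\begin{theorem}[Knowing only the opponent is worst]\label{opponent}
Let the benefits be independent with distribution $F$, so that
$\nu_P(u)=F^{-1}(1-u)$.

\emph{(i) Attainment.} If each party observes only its opponent's benefit
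(and can randomize privately), there is an equilibrium with $q=\qlow[P]$. If
$F$ is continuous, it is
\[
a_i=\int_{\theta_j}^{\bar\theta}\frac{z\,dF(z)}{F(z)}.
\]

\emph{(ii) Unique selection.} Suppose $F^{-1}$ is continuous and strictly
increasing on $[0,1]$. For every $q$ strictly between $\qlow[P]$ and
$\mathcal Q[F^{-1}]$ there is a static information structure with independent
signals such that the wild-type perturbation has a unique equilibrium, up to
null sets, for every $c\in(0,1)$, and its probability of peace tends to $q$
as $c\uparrow1$.
\end{theorem}

For benefits uniform on $[0,B]$, the strategy in part~(i) is
$a_i=B-\theta_j$. A party yields quickly to an opponent that cares a great
deal and holds out against one that cares little. At level $t$ the opponent
concedes at rate $1/(B-t)$, and its concession would reveal a prize worth
$B-t$. The expected gain exactly offsets the risk.

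Every party is indifferent in this equilibrium, which is the reason for
part~(ii). There, a high signal usually means that the opponent's benefit is
low, but with some probability it means that one's own is high. Any positive
probability of the second meaning is enough for uniqueness.

Now suppose each party sees only a noisy signal of its opponent's benefit.
Let $(\theta_2,s_1)$ and $(\theta_1,s_2)$ be i.i.d., and let $\widehat F$ be
the law of $E[\theta_j\mid s_i]$. More accurate signals produce a
mean-preserving spread of $\widehat F$.

\begin{corollary}[Accuracy about the opponent]\label{accuracy}
The lowest equilibrium probability of peace under these signals is
$\qlow[\widehat F\otimes\widehat F]$. It weakly falls under every
mean-preserving spread of $\widehat F$.
\end{corollary}

\subsection{The timing of information}

With dependent benefits, news during the crisis can be more dangerous than
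anything learned before it. We can say exactly when static information
suffices to attain the floor. Put
\begin{equation}\label{mZ}
m(x)=Q_M(e^{-2x}),\qquad Z(x)=\int_0^xm(y)\,dy,
\end{equation}
and let $Q_x$ be the quantile function of $L$ given $M=m(x)$.

\begin{proposition}[Static attainment]\label{static}
Suppose $M$ has no atoms. Some static information structure has an
equilibrium with $q=\qlow[P]$ if and only if, for almost every $x>0$,
\begin{equation}\label{criterion}
\int_0^\infty\bigl[1+Q_x(1-e^{-y})\bigr]e^{-y-Z(x+y)+Z(x)}\,dy\leq1.
\end{equation}
The condition fails if $\theta_1=\theta_2$ almost surely.
\end{proposition}

Condition \eqref{criterion} says that the conceder's benefit is too small to
justify holding out forever. An announcement removes that temptation, since a
winner who has been named will never yield.

\subsection{Bounds and magnitude}

\begin{corollary}[Bounds from the mean alone]\label{mean}
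Every equilibrium has $q\geq e^{-\mu}$, and $q\geq e^{-\mu/2}$ if
$\theta_1=\theta_2$. Both bounds are sharp over priors with mean $\mu$. The
first is sharp even for independent benefits and static information.
\end{corollary}

Under symmetric self-assessment, peace has probability at least $2/(2+\mu)$.
General information can make it exponentially small in the stakes. For
independent benefits uniform on $[0,B]$ the floor is $2(B-1+e^{-B})/B^2$.
Table~\ref{tab} compares it with the two benchmarks, whose values are taken
from \citet{SW}.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
$B$ & opponent's benefit known & no information & own benefit known\\
\hline
1 & 0.736 & 0.800 & 0.873\\
2 & 0.568 & 0.667 & 0.792\\
10 & 0.180 & 0.286 & 0.533\\
\hline
\end{tabular}
\caption{\label{tab}Peace with independent uniform benefits.}
\end{table}

\section{A common benefit}\label{sec:common}

In this section $\theta_1=\theta_2=\theta$ and information is static. The
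first result describes everything that equilibrium implies about duration,
given bounds on the size and the mean of the prize.

\begin{theorem}[Duration and peace with a common benefit]\label{common}
Fix $0<\mu<\bar\theta$. Consider all priors for $\theta$ on $[0,\bar\theta]$
with mean at most $\mu$, all static information structures, and all
equilibria.

\emph{(i) Duration.} A distribution on $[0,\infty)$ arises as the law of
$\tau$ if and only if its mean is at most $\mu/2$ and its restriction to
$(0,\infty)$ has a density $f$ with $e^{2t/\bar\theta}f(t)$ nonincreasing.

\emph{(ii) Peace.} Let $w$ be such that the exponential distribution with
rate $2/\bar\theta$, conditioned on $[0,w]$, has mean $\mu/2$. The lowest
probability of peace is
\[
q^*=\frac{2}{2+\bar\theta}\cdot
\frac{1-e^{-w-2w/\bar\theta}}{1-e^{-2w/\bar\theta}}.
\]
It is attained under the prior on $\{0,\bar\theta\}$ with mean $\mu$, and it
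decreases to $(1-e^{-\mu})/\mu$ as $\bar\theta\to\infty$.
\end{theorem}

In particular, first concessions cannot cluster around any positive level.
The proof also shows that, given a concession at a positive level, each party
is equally likely to have made it, however unequal their information.

In the worst case each party concedes at a level equal to its signal. The sum
of the signals is at most $2w$, and the prize is worthless exactly when the
sum equals $2w$. A party cannot tell whether that is so. It stays in because
an early concession by its opponent would show the prize to be valuable.

These signals are correlated in a special way. The usual models of a common
value assume that signals are independent, or independent given the value. In
those models the benchmark of \citet{SW} survives.

\begin{theorem}[When ignorance is worst]\label{ignorance}
Let the common benefit have mean $\mu$.

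\emph{(i) Standard signals.} Consider any equilibrium with independent
signals, or any symmetric equilibrium with signals that are i.i.d.\
conditional on some random variable. Then either $\tau=0$ almost surely or
$\tau$ has a nonincreasing hazard rate on $(0,\infty)$, and
\[
q\geq\frac{2}{2+\mu}.
\]

\emph{(ii) General signals.} For every nondegenerate prior, some static
information structure has a symmetric equilibrium with $q<2/(2+\mu)$.
\end{theorem}

Part~(i) assumes neither affiliation nor monotone strategies. It includes the
case in which only one party is informed.

\begin{remark}[More information need not help]
Part~(i) is a comparison with no information only. Let $s_1,s_2$ be
independent and uniform on $[0,1]$, and let $\theta=(s_1+s_2)/2$. The
strategy $a(s)=\int_0^sz/(1-z)\,dz$ is a symmetric equilibrium, by the
calculation in \eqref{verify} with $c=1$. It gives $q=4e-10>0.87$. If
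$\theta$ is made public and both concede at rate $1/\theta$, then
$q=E[2/(2+\theta)]\leq5/6$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Whether information promotes peace depends on its subject. With independent
benefits, a report on each party's stake makes peace more likely if it goes
to that party. The same two reports, each delivered to the other side, can
make peace as unlikely as any information could.

With a common benefit, correlation and timing matter. At a mean benefit of
$5$, the sharp guarantee of peace is $0.286$ under standard signals, $0.199$
under arbitrary static signals, and $0.082$ if news can arrive during the
crisis. An observer who can measure escalation in hazard units can also test
the model. A density of duration that rises anywhere is inconsistent with a
common prize and static information.

Several limits remain. The parties need not know their own benefits here, and
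we do not determine the floor when they must. When \eqref{criterion} fails,
we do not have the static floor for each separate prior. The lower bound in
Theorem~\ref{floor} holds without exchangeability, but our proof of
attainment uses it. Apart from Theorem~\ref{opponent}(ii), attainment means
attainment in some equilibrium. Finally, Theorem~\ref{ignorance}(i) restricts
equilibria and does not assert that a symmetric one exists.

\section*{Appendix}

We prove the results of Section~\ref{sec:floor} and then those of
Section~\ref{sec:common}. Throughout, $E[\,\cdot\,;A]$ is the expectation
over the event $A$, and $V=\omega_1\theta_1+\omega_2\theta_2\leq M$ is the
winner's benefit.

\subsection*{General information}

\subsubsection*{The floor on peace}

Party $i$'s surplus from continuing beyond level $t$ is
\[
\Delta_i(t)=E\bigl[e^{-\tau}(1+\omega_i\theta_i)-e^{-t};\ \tau\geq t\bigr].
\]

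\begin{lemma}[Continuation constraints]\label{continuation}
In every equilibrium, $\Delta_i\geq0$ and $\tau<\infty$ almost surely. Let
$k\geq0$ be bounded and continuous with $e^tk(t)$ nondecreasing, and let
$\Lambda$ be the measure on $[0,\infty)$ with $\Lambda[0,t]=e^tk(t)$. Then
\begin{equation}\label{weighted}
E\left[Vk(\tau)-2\int_0^\tau k(t)\,dt\right]
=\int(\Delta_1+\Delta_2)\,d\Lambda\geq0.
\end{equation}
In particular, $E[\tau]\leq E[M]/2$.
\end{lemma}

\begin{proof}
Replacing $a_i$ by the stopping time $\min\{a_i,t\}$ leaves $i$'s payoff
unchanged on $\{\tau<t\}$ and gives at least $e^{-t}$ on $\{\tau\geq t\}$.
Hence $\Delta_i(t)\geq0$. Adding the two inequalities gives
$2\Pr(\tau\geq t)\leq(2+\bar\theta)\Pr(t\leq\tau<\infty)$, and the right side
tends to zero as $t\to\infty$. By Tonelli's theorem and integration by parts,
\begin{align*}
\int E\bigl[e^{-\tau}(2+V);\tau\geq t\bigr]\,d\Lambda(t)
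&=E[(2+V)k(\tau)]<\infty,\\
\int2e^{-t}\Pr(\tau\geq t)\,d\Lambda(t)
&=2E\left[k(\tau)+\int_0^\tau k(t)\,dt\right].
\end{align*}
Subtracting proves \eqref{weighted}. The last claim is the case $k=1$.
\end{proof}

The function $m$ in \eqref{mZ} is bounded, nonnegative and nonincreasing, so
$Z$ is concave and nondecreasing. If $X$ is exponential with rate $2$, then
$m(X)$ has the law of $M$. The substitution $u=1-e^{-x}$ gives
$\qlow[P]=E[e^{-Z(X)}]$. We will also use the identity
\begin{equation}\label{identity}
e^{-\alpha x-Z(x)}+\int_0^x[\alpha+m(y)]e^{-\alpha y-Z(y)}\,dy=1
\qquad(\alpha>0,\ 0\leq x\leq\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{floor}]
\textbf{1. The weights.} Let $\bar t=Z(\infty)\leq\infty$. For $t<\bar t$
there is a unique $x(t)$ with $Z(x(t))=t$, and $x(\cdot)$ is locally
Lipschitz on $[0,\bar t)$. Put $n(t)=m(x(t))>0$ for $0<t<\bar t$, and
$n(t)=0$ for $t\geq\bar t$. Define
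\[
\kappa(x)=\int_0^\infty e^{-2y-Z(x+y)+Z(x)}\,dy,\qquad
k(t)=\begin{cases}e^{-t}\kappa(x(t)),&t<\bar t,\\
e^{-t}/2,&t\geq\bar t.\end{cases}
\]
Concavity of $Z$ makes $\kappa$ nondecreasing. For $t<\bar t$ we have
$e^{t-\bar t}/2\leq\kappa(x(t))<1/2$. Thus $k$ is positive, bounded and
continuous, and $e^tk(t)$ is nondecreasing. Differentiating
$k(Z(x))=e^{2x}\int_x^\infty e^{-2y-Z(y)}dy$ gives
\begin{equation}\label{ode}
n(t)k'(t)=2k(t)-e^{-t}
\end{equation}
for almost every $t<\bar t$. For $t>\bar t$ both sides vanish. On both ranges
$k'<0$ almost everywhere. Being continuous, monotone and locally Lipschitz
away from $\bar t$, the function $k$ is absolutely continuous.

\medskip\noindent\textbf{2. The bound.} Define
\[
\Gamma(t,y)=e^{-t}+2\int_0^tk(s)\,ds-yk(t),\qquad
\gamma(y)=\inf_{t\geq0}\Gamma(t,y).
\]
By \eqref{ode}, $\partial_t\Gamma(t,y)=[n(t)-y]k'(t)$. If $y=m(x)$, then
$n(t)\geq y$ for $t<Z(x)$ and $n(t)\leq y$ for $t>Z(x)$. So
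$\Gamma(\cdot,m(x))$ is minimized at $Z(x)$. Lemma~\ref{continuation} and
$V\leq M$ now give, in any equilibrium,
\begin{equation}\label{chain}
q\geq E[\Gamma(\tau,V)]\geq E[\Gamma(\tau,M)]\geq E[\gamma(M)]
=E[\Gamma(Z(X),m(X))].
\end{equation}
The last term equals $E[e^{-Z(X)}]=\qlow[P]$, because
\[
2E\int_0^{Z(X)}k(s)\,ds=\int_0^\infty2e^{-2x}k(Z(x))m(x)\,dx
=E[m(X)k(Z(X))].
\]

\medskip\noindent\textbf{3. Attainment.} Draw $X$, set $M=m(X)$, and draw $L$
from its conditional law given $M$. Choose a party $i^*$ by an independent
fair coin, give it the benefit $M$, and give the other party $L$. By
exchangeability the benefits have law $P$. The parties observe nothing until
level $Z(X)$, when $i^*$ is announced. Party $i^*$ never concedes, and the
other concedes at the announcement. Each earns
$E[e^{-Z(X)}(1+m(X)/2)]$, which is $1$ by \eqref{identity}.

There is only one history before the announcement. Hence for any deviation
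there is a constant $b\in[0,\infty]$ such that the deviator concedes at $b$
if $b<Z(X)$, and no earlier than $Z(X)$ otherwise. It earns at most
\[
e^{-b}\Pr(Z(X)>b)+E\bigl[e^{-Z(X)}(1+m(X)/2);\ Z(X)\leq b\bigr].
\]
This is $1$, by \eqref{identity} with $\alpha=2$ and
$x=\sup\{y:Z(y)\leq b\}$. So we have an equilibrium with $q=\qlow[P]$. The
profile $(a_1,a_2)=(0,\infty)$ is an equilibrium with $q=1$. An initial
public lottery between the two gives every intermediate value.

\medskip\noindent\textbf{4. Equality.} If $M$ has no atoms, $m$ is positive
and strictly decreasing. We may then take $X=-\frac12\log F_M(M)$, so that
$M=m(X)$ almost surely. The minimizer in Step~2 is unique. Equality in
\eqref{chain} therefore forces $\tau=Z(X)$, which is the stated formula. It
also forces $V=M$, and $\Delta_i=0$ $\Lambda$-almost everywhere. Since $\tau$
has no atoms, $\Delta_i$ is continuous. Since $\kappa$ is now strictly
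increasing, $\Lambda$ charges every open subinterval of $[0,\bar t)$. Hence
\begin{equation}\label{binding}
\Delta_i(t)=0\qquad(0\leq t<\bar t).
\end{equation}
In particular $U_i-1=\Delta_i(0)=0$.
\end{proof}

\subsubsection*{Information about the opponent}

With static information, the payoff from a fixed level $b\in[0,\infty]$,
given the signal $s_i$, is
\begin{equation}\label{payoff}
1-\int_0^be^{-t}\Pr(a_j>t\mid s_i)\,dt
+E\bigl[e^{-a_j}\theta_i\,\omega(b,a_j)\mid s_i\bigr].
\end{equation}

\begin{proof}[Proof of part (i) of Theorem \ref{opponent}]
Here $m(x)=F^{-1}(e^{-x})$. Randomizing at atoms of $F$ if necessary, party
$j$ can form from $\theta_i$ a standard exponential variable $x_j$ with
$\theta_i=m(x_j)$. Let it concede at $Z(x_j)$; for continuous $F$ this is the
stated strategy. Party $i$'s signal is independent of $x_j$. For any $b$, the
event $Z(x_j)=b$ is either null or has $\theta_i=0$ almost surely. With
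$x=\inf\{y:Z(y)\geq b\}$, conceding at $b$ therefore yields
\[
e^{-x-Z(x)}+\int_0^x[1+m(y)]e^{-y-Z(y)}\,dy=1.
\]
Every level is a best response. The minimum of $x_1$ and $x_2$ is exponential
with rate $2$, so $q=\qlow[P]$.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem \ref{opponent}]
Write $\nu=F^{-1}$ and fix $\varepsilon\in(0,1)$. Let $s_1,s_2$ be
independent and uniform on $[0,1]$. An unobserved independent coin sets
$\theta_i=\nu(s_i)$ for both parties with probability $\varepsilon$, and
$\theta_i=\nu(1-s_j)$ for both otherwise. The benefits have law $P$, and
\[
E[\theta_i\mid s_1,s_2]=v(s_i,s_j)
:=\varepsilon\nu(s_i)+(1-\varepsilon)\nu(1-s_j).
\]
Fix $c\in(0,1)$ and an equilibrium of the perturbed game, possibly mixed. Put
$G_j(t)=\Pr(a_j\leq t)$ and $S_j=1-G_j\geq1-c$. Let $U_i(u,b)$ be the payoff
\eqref{payoff} at signal $u$.

\medskip\noindent\textbf{1. Monotonicity and boundedness.} Let $b<b'$. If
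$a_j$ has no mass on the finite levels in $[b,b']$, every signal strictly
prefers $b$ to $b'$. Otherwise $U_i(u,b')-U_i(u,b)$ is strictly increasing in
$u$. So no optimal level of a signal exceeds any optimal level of a higher
signal. An ordinary party's level is therefore almost surely a nondecreasing
function of its signal. Next choose $t$ with
$\bar\theta\Pr(t\leq a_j<\infty)<(1-c)(1-e^{-1})$. By \eqref{payoff}, $t$ is
strictly better than every $b\geq t+1$. Hence there is a least finite $T$
with $G_1(T)=G_2(T)=c$.

\medskip\noindent\textbf{2. Atoms and gaps.} Suppose $a_j$ has an atom at a
finite $t$. We have $v(u,s_j)\geq(1-\varepsilon)\nu(1-s_j)>0$ almost surely,
whatever $u$ is. So for small $\delta>0$ every signal of $i$ strictly prefers
$t+\delta$ to every level in $[t-\delta,t]$. If $t>0$, Step~1 shows that $j$
strictly prefers $t-\delta$ to $t$, a contradiction. If $t=0$, then
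$G_i(0)=0$. Thus $G_1,G_2$ are continuous on $[0,\infty)$, one of them
vanishes at $0$, and $T>0$.

Suppose one of them is constant on $[t,t']$, where $t<t'\leq T$. By Step~1 so
is the other. Enlarge $t'$ to the last level at which both are still
constant; it is finite because $t<T$. Some party $i$ then uses optimal levels
$b_n\downarrow t'$. Moving from $b_n$ to $(t+t')/2$ saves a cost bounded away
from zero and forgoes at most $\bar\theta[G_j(b_n)-G_j(t')]\to0$. This is
impossible, so both functions are strictly increasing on $[0,T]$.

\medskip\noindent\textbf{3. Symmetry.} The signal of $i$ that concedes at
$t\in(0,T]$ is $p_i(t)=G_i(t)/c$. By continuity, $t$ is optimal for $p_i(t)$
at every such $t$. For $0<t<t'<T$, optimality at $t$ and at $t'$ gives
\begin{align*}
\int_t^{t'}e^{-z}v(p_i(t),p_j(z))\,dG_j(z)
&\leq\int_t^{t'}e^{-z}S_j(z)\,dz\\
&\leq\int_t^{t'}e^{-z}v(p_i(t'),p_j(z))\,dG_j(z).
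\end{align*}
Since $v$ is continuous and positive there, $G_j$ is differentiable on
$(0,T)$ with $G_j'/S_j=1/v(p_i,p_j)$. If $p_1>p_2$, then
$v(p_1,p_2)>v(p_2,p_1)$, and so $G_1'/S_1>G_2'/S_2$. Thus $\log(S_2/S_1)$
increases whenever it is positive. It vanishes at $T$, so it is never
positive. The same holds with the parties exchanged. Therefore $p_1=p_2$,
both vanish at $0$, and integration gives the common strategy
\[
a(u)=\int_0^u\frac{c\,v(z,z)}{1-cz}\,dz.
\]

\medskip\noindent\textbf{4. Existence and the limit.} Against this strategy,
\begin{equation}\label{verify}
\frac{d}{dz}U_i(u,a(z))=c\,e^{-a(z)}[v(u,z)-v(z,z)],
\end{equation}
which has the sign of $u-z$. Levels above $a(1)$ are worse than $a(1)$. So
the strategy is an equilibrium. Its probability of peace is
$2c\int_0^1(1-cu)e^{-a(u)}du$, which tends to
$\mathcal Q[\varepsilon\nu+(1-\varepsilon)\nu_P]$ as $c\uparrow1$. This limit
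is continuous in $\varepsilon\in[0,1]$, with endpoints $\qlow[P]$ and
$\mathcal Q[\nu]$. The intermediate value theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{accuracy}]
Payoffs are unchanged if each $\theta_j$ is replaced by
$E[\theta_j\mid s_1,s_2]=E[\theta_j\mid s_i]$. The first claim then follows
from Theorems~\ref{floor} and~\ref{opponent}(i). Let $F^1$ be a
mean-preserving spread of $F^0$, let $P^d=F^d\otimes F^d$ for $d=0,1$, and
construct $k$ and $\gamma$ from $P^1$. The three inequalities in
\eqref{chain} hold for any equilibrium under any prior. Applied to an
equilibrium attaining $\qlow[P^0]$, they give
$\qlow[P^0]\geq E_{P^0}[\gamma(M)]$. As an infimum of decreasing affine
functions, $\gamma$ is concave and nonincreasing. So
$\gamma(\max\{\theta_1,\theta_2\})$ is concave in each coordinate. Spreading
one coordinate at a time gives
$E_{P^0}[\gamma(M)]\geq E_{P^1}[\gamma(M)]=\qlow[P^1]$.
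\end{proof}

\subsubsection*{The timing of information}

\begin{proof}[Proof of Proposition \ref{static}]
\emph{Sufficiency.} Let the signals $x_1,x_2$ be independent standard
exponentials. Their minimum $X$, their distance $W$ and the identity of the
larger are independent, and $W$ is standard exponential. Give the party with
the larger signal the benefit $m(X)$, and the other $Q_X(1-e^{-W})$. The
benefits have law $P$. Let $a_i=Z(x_i)$.

By \eqref{identity}, signal $x$ earns $1$ from every level $Z(z)$ with
$z\leq x$. From $Z(z)$ with $z>x$ it earns
\[
1+\int_x^z\bigl[Q_x(1-e^{x-y})-m(y)\bigr]e^{-y-Z(y)}\,dy,
\]
where $z=\infty$ covers all levels of at least $\bar t$. The bracket is
nondecreasing in $y$, so the integral is largest at $z=x$ or at $z=\infty$.
By \eqref{identity}, its value at $\infty$ is nonpositive exactly when
\eqref{criterion} holds. So we have an equilibrium with $\tau=Z(X)$.

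\emph{Necessity.} Take a static equilibrium attaining the floor. By Step~4 of
the proof of Theorem~\ref{floor}, $\tau=Z(X)$ has no atoms and $V=M=n(\tau)$.
Party $i$ knows $a_i$ from the start, so it can confine the deviation in
Lemma~\ref{continuation} to $\{a_i>b\}$ or to its complement. The two
corresponding parts of $\Delta_i(t)$ are nonnegative, so by \eqref{binding}
both vanish:
\[
E\bigl[e^{-\tau}(1+\omega_i\theta_i)-e^{-t};\ \tau\geq t,\ a_i>b\bigr]=0
\qquad(t\leq b<\bar t).
\]
Let $H(t)=\Pr(a_j>t,\ a_i>b)$, which is continuous on $[0,b]$. Subtracting
the equation at $b$ from the equation at $t$ gives
\[
e^{-t}H(t)-e^{-b}H(b)=-\int_t^be^{-z}[1+n(z)]\,dH(z).
\]
Hence $-n\,dH=H\,dt$, and so $H(t)=H(0)e^{-x(t)}$. Also
$H(b)=\Pr(\tau>b)=e^{-2x(b)}$. Therefore $H(t)=e^{-x(t)-x(b)}$. This holds
for both choices of $i$, and $x(b)\to\infty$ as $b\uparrow\bar t$. So
$a_i=Z(x_i)$ for independent standard exponentials $x_1,x_2$. Their minimum
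is $X$; let $W$ be their distance.

The conceder's benefit is $L$. For a Borel set $B$, let party $i$ deviate to
$\infty$ when $x_i\in B$. Adding the two parties' constraints gives
\[
E\bigl[(1+L)e^{-Z(X+W)}-e^{-Z(X)};\ X\in B\bigr]\leq0.
\]
Given $X=x$, the variable $L$ has quantile function $Q_x$ and $W$ is standard
exponential. Since $e^{-Z(x+W)}$ decreases in $W$, the rearrangement
inequality shows that the conditional expectation is smallest when
$L=Q_x(1-e^{-W})$. This proves \eqref{criterion}.

If $\theta_1=\theta_2$, then $Q_x\equiv m(x)>m(x+y)$ for $y>0$. By
\eqref{identity}, the left side of \eqref{criterion} then exceeds $1$.
\end{proof}

\subsubsection*{Bounds and magnitude}

\begin{proof}[Proof of Corollary \ref{mean}]
Jensen's inequality and Lemma~\ref{continuation} give $q\geq e^{-E[M]/2}$. In
general $E[M]\leq2\mu$, and $E[M]=\mu$ for a common benefit. For sharpness,
let each benefit equal $\mu/p$ with probability $p$ and $0$ otherwise. Then
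$Z(x)=(\mu/p)\min\{x,-d\log(1-p)\}$, where $d=1$ for independent benefits and
$d=1/2$ for a common one. As $p\downarrow0$, $Z(x)\to d\mu$ for every $x>0$,
so $\qlow[P]\to e^{-d\mu}$. Theorems~\ref{floor} and~\ref{opponent}(i) supply
the equilibria.
\end{proof}

\subsection*{A common benefit}

Fix a static equilibrium. Put $y_i=e^{-a_i}$ and
$Y=\max\{y_1,y_2\}=e^{-\tau}$, so that $i$ concedes first when $y_i>y_j$.
Define measures on $(0,1)$ by
\[
N_i(B)=E[Y;\ Y\in B,\ y_i>y_j],\qquad N_0(B)=E[Y;\ Y\in B,\ y_1=y_2].
\]
Let $N(y)=E[Y;Y\leq y]$ be the distribution function of their sum, and let
\[
\pi(l,r)=\Pr\bigl(y_1\in(l,r],\ y_2\in(l,r]\bigr).
\]
Call a point of $(0,1)$ \emph{regular} if it is an atom of neither $y_1$ nor
$y_2$. All but countably many points are regular.

\begin{lemma}[Paired deviations]\label{paired}
\emph{(a)} $N_1=N_2$ and $N_0=0$.

\emph{(b)} $N$ is convex on $(0,1)$. If $g$ is its right derivative, $\tau$
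has density $g(e^{-t})$ on $(0,\infty)$.

\emph{(c)} For almost every $l$, as $r\downarrow l$ through regular points,
\[
g'(l)\geq\limsup\frac{6l}{(r-l)^3}\int_l^r[\pi(l,z)+\pi(z,r)]\,dz.
\]

\emph{(d)} For regular $l<r$,
$\pi(l,r)\geq g(l)(r-l)^2/(2\bar\theta r^2)$.
\end{lemma}

\begin{proof}
Let $J=[l,r]$ have regular endpoints. Let party $1$ switch from $y_1$ to $l$
whenever $y_1\in J$. Its expected gain given its signal is nonpositive, so we
may weight the gain by $y_1$. Likewise let party $2$ switch to $r$ whenever
$y_2\in J$, with weight $y_2$. The two constraints are
\begin{equation}\label{sandwich}
\begin{aligned}
E\bigl[y_1(Y-\max\{l,y_2\});\ y_1\in J\bigr]&\geq C,\\
E\bigl[y_2(\max\{r,y_1\}-Y);\ y_2\in J\bigr]&\leq C.
\end{aligned}
\end{equation}
Here the weighted prize that party $1$ gains and the one that party $2$ loses
are the same:
\[
C=E\bigl[\theta y_1y_2\bigl(\one\{y_2<y_1\}+\tfrac12\one\{y_2=y_1\}\bigr);\
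y_1,y_2\in J\bigr].
\]
The first integrand in \eqref{sandwich} equals $Y(Y-l)-Y(y_2-l)^+$ on
$\{Y\in J,\ y_1>y_2\}$ and is zero elsewhere. The second equals $Y(r-Y)$ on
$\{Y\in J,\ y_2\geq y_1\}$, equals $y_2(r-y_1)$ on $\{l\leq y_2<y_1\leq r\}$,
and is zero elsewhere. Eliminating $C$ gives
\begin{multline}\label{onepair}
\int_J(y-l)\,dN_1-\int_J(r-y)\,d(N_2+N_0)\\
\geq l\,E\bigl[(y_2-l)+(r-y_1);\ l\leq y_2<y_1\leq r\bigr]\geq0.
\end{multline}

(a) Set $r=l+h$, and multiply \eqref{onepair} by $2\chi(l)/h^2$, where
$\chi\geq0$ is continuous with compact support in $(0,1)$. Integrate over $l$
and let $h\downarrow0$. By Fubini's theorem,
$\int\chi\,dN_1\geq\int\chi\,d(N_2+N_0)$. Thus $N_1\geq N_2+N_0$, and
likewise $N_2\geq N_1+N_0$. This proves (a).

(b) Add \eqref{onepair} to its counterpart with the parties exchanged. By (a)
there are no ties in $J$. Integrating by parts on the left and using Fubini's
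theorem on the right, we obtain
\begin{equation}\label{trapezoid}
(r-l)[N(l)+N(r)]-2\int_l^rN(z)\,dz
\geq l\int_l^r[\pi(l,z)+\pi(z,r)]\,dz.
\end{equation}
If $N$ has a second-order Taylor expansion at $l$, the left side is
\begin{equation}\label{taylor}
\tfrac16N''(l)(r-l)^3+o\bigl((r-l)^3\bigr).
\end{equation}
Nonnegativity of the left side is preserved by averaging over translations of
$J$. So every mollification of $N$ has a nonnegative second derivative and is
convex. In the limit, $N$ is convex on its dense set of continuity points.
Since $N$ is monotone, it is continuous and convex on $(0,1)$. Hence $Y$ has
density $g(y)/y$ there, which proves (b).

(c) The monotone function $g$ is differentiable almost everywhere. At a
regular point where it is, \eqref{taylor} holds with $N''=g'$. Substitute
this into \eqref{trapezoid}.

(d) The second inequality in \eqref{sandwich} and part (a) give
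\[
\int_J(r-y)\,dN_2\leq\bar\theta r^2\Pr(l\leq y_2<y_1\leq r).
\]
Add the counterpart with the parties exchanged, and use
$\int_J(r-y)\,dN\geq g(l)(r-l)^2/2$.
\end{proof}

The next lemma provides the equilibria for the converse statements.

\begin{lemma}[Signals with a uniformly divided sum]\label{sum}
Let $\varphi$ be a nonincreasing right-continuous probability density on
$(0,\infty)$. Suppose $\varphi(z)\,dz=v(z)(-d\varphi(z))$ for a bounded
$v\geq0$. Draw $\Sigma$ from the probability measure $z(-d\varphi(z))$, draw
$s_1$ uniformly from $(0,\Sigma)$, and set $s_2=\Sigma-s_1$. Then
$E[v(\Sigma)]=\int z\varphi(z)\,dz$. If $E[\theta\mid s_1,s_2]=v(\Sigma)$,
then $a_i=s_i$ is an equilibrium, and $2\tau$ has density $\varphi$.
\end{lemma}

\begin{proof}
By Tonelli's theorem $\int z(-d\varphi)=\int\varphi=1$. The formula for
$E[v(\Sigma)]$ is immediate. For either $i$, the law of $(s_i,\Sigma)$ is
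$da\,(-d\varphi(z))$ on $\{0<a<z\}$. Hence
\[
\Pr(s_j>t\mid s_i=a)=\frac{\varphi(a+t)}{\varphi(a)},\qquad
E[\theta;\ s_j\in dt\mid s_i=a]=\frac{\varphi(a+t)}{\varphi(a)}\,dt.
\]
The last two terms of \eqref{payoff} cancel, so every level is a best
response. Finally,
$\Pr(2\tau>t)=\int(z-t)^+(-d\varphi(z))=\int_t^\infty\varphi(z)\,dz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
(i) Lemma~\ref{continuation} gives $E[\tau]\leq\mu/2$. By
Lemma~\ref{paired}(d) and the monotonicity of $g$, for regular $l<r$,
\[
\int_l^r[\pi(l,z)+\pi(z,r)]\,dz\geq\frac{g(l)(r-l)^3}{3\bar\theta r^2}.
\]
Part (c) then gives $g'(y)\geq2g(y)/(\bar\theta y)$ almost everywhere. Since
$g$ is nondecreasing, $dg\geq g'(y)\,dy$ as measures. Therefore
$y^{-2/\bar\theta}g(y)$ is nondecreasing. Setting $y=e^{-t}$ proves
necessity.

Conversely, take a distribution with the stated properties and no atom at
zero. Let $\varphi(z)=f(z/2)/2$, chosen right-continuous. Then
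$e^{z/\bar\theta}\varphi(z)$ is nonincreasing, so
$\varphi\,dz\leq\bar\theta(-d\varphi)$. The Radon--Nikodym theorem supplies
$v\in[0,\bar\theta]$ as in Lemma~\ref{sum}. Given the signals, let
$\theta=\bar\theta$ with probability $v(\Sigma)/\bar\theta$ and $\theta=0$
otherwise. The lemma gives an equilibrium with the required duration and
$E[\theta]=2E[\tau]\leq\mu$. To add an atom at zero, announce with the
required probability that $\theta=0$, and let both parties then concede at
once. On the remaining event use the construction for the law of $\tau$ given
$\tau>0$. Again $E[\theta]=2E[\tau]$.

(ii) The mean of the conditioned exponential rises continuously and strictly
from $0$ to $\bar\theta/2$ with the truncation point, so $w$ is well defined.
Call the resulting law $\mathcal L^*$ and its density $f^*$. By the
construction in (i), it is attained with $\theta\in\{0,\bar\theta\}$ and
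$E[\theta]=\mu$. Direct integration gives $\int e^{-t}d\mathcal L^*=q^*$.

Let $\mathcal L$ be any law allowed by (i), with density $f$ on $(0,\infty)$.
The ratio $f/f^*$ is nonincreasing on $(0,w)$. So for some $t_0\in[0,w]$ the
signed measure $\mathcal L-\mathcal L^*$ is nonpositive on $(t_0,w)$ and
nonnegative elsewhere. Let $A$ be the affine function that agrees with
$e^{-t}$ at $t_0$ and $w$, or the tangent if $t_0=w$. Then $e^{-t}-A(t)$ has
the same sign pattern, and the slope $A'$ is negative. Thus
\[
q-q^*\geq\int A\,d(\mathcal L-\mathcal L^*)
=A'\cdot\bigl(E[\tau]-\mu/2\bigr)\geq0.
\]
The set of laws in (i) grows with $\bar\theta$, so $q^*$ is nonincreasing in
$\bar\theta$. For a fixed truncation point $w'$, the conditioned exponential
tends to the uniform law on $[0,w']$ as $\bar\theta\to\infty$. Hence
$w\to\mu$ and $q^*\to(1-e^{-\mu})/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ignorance}]
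(i) Assume $\Pr(\tau>0)>0$. Let $R(y)=\Pr(Y\leq y)$, $\rho=\sqrt R$, and
$I=\{y\in(0,1):R(y)>0\}$. By Lemma~\ref{paired}(b), $R$ is locally Lipschitz
on $(0,1)$ with $R'=g/y$. We claim that
\begin{equation}\label{triangle}
\pi(z,z')\geq[\rho(z')-\rho(z)]^2\qquad(z<z'\text{ in }I).
\end{equation}
Suppose first that signals are i.i.d.\ given $\xi$ and play is symmetric. Put
$D(z)=\Pr(y_1\leq z\mid\xi)$. Then $\rho(z)=\|D(z)\|_2$ and
$\pi(z,z')=\|D(z')-D(z)\|_2^2$, so \eqref{triangle} is the triangle
inequality. Suppose instead that signals are independent, and let $D_i$ be
the distribution function of $y_i$. Since $R=D_1D_2$, both are positive and
continuous on $I$. Lemma~\ref{paired}(a) says that $D_2\,dD_1=D_1\,dD_2$
there. So $D_1/D_2$ is constant on $I$, and \eqref{triangle} holds with
equality.

Substituting \eqref{triangle} into Lemma~\ref{paired}(c) gives, almost
everywhere on $I$,
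\[
g'\geq4y(\rho')^2=\frac{gR'}{R}.
\]
Hence $d(g/R)=(R\,dg-gR'\,dy)/R^2\geq0$. The hazard rate of $\tau$ is
$(g/R)(e^{-t})$, so it is nonincreasing as long as $\Pr(\tau>t)>0$. A
continuous survival function with such a hazard rate cannot reach zero at a
finite level.

It follows that $\log\Pr(\tau>t)+2t/\mu$ is convex on $(0,\infty)$, with a
nonpositive limit at zero. So $\psi(t)=\Pr(\tau>t)-e^{-2t/\mu}$ is
nonpositive before some $t_0\in[0,\infty]$ and nonnegative after it. By
Lemma~\ref{continuation}, $\int_0^\infty\psi\leq0$. Therefore
\[
\frac{2}{2+\mu}-q=\int_0^\infty e^{-t}\psi(t)\,dt
\leq e^{-t_0}\int_0^\infty\psi(t)\,dt\leq0.
\]

(ii) For $\delta,\lambda>0$, let $v=\lambda(1+\delta)$ on $(0,\lambda)$ and
$v=\lambda$ on $[\lambda,\infty)$. Let $\varphi$ be the density proportional
to $\exp(-\int_0^z1/v)$. Then $\varphi$ and $v$ are as in Lemma~\ref{sum}.
The mean of $\varphi$ is proportional to $\lambda$; choose $\lambda$ to make
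it $\mu$. Then $E[v(\Sigma)]=\mu$, so $\lambda<\mu<\lambda(1+\delta)$. As
$\delta\downarrow0$, we have $\lambda\to\mu$ and
$p:=\Pr(\Sigma<\lambda)\to1-2/e$.

Given $\theta$, let an event $B$ have probability $p+\eta(\theta-\mu)$, where
\[
\eta=\frac{p\,[\lambda(1+\delta)-\mu]}{\operatorname{Var}(\theta)}.
\]
This probability lies in $[0,1]$ for small $\delta$. We have $\Pr(B)=p$,
$E[\theta\mid B]=\lambda(1+\delta)$ and $E[\theta\mid B^c]=\lambda$. Draw the
signals of Lemma~\ref{sum} conditional on $\Sigma<\lambda$ if $B$ occurs, and
conditional on $\Sigma\geq\lambda$ otherwise. Then
$E[\theta\mid s_1,s_2]=v(\Sigma)$, so the lemma gives a symmetric equilibrium
with $q=\int e^{-z/2}\varphi(z)\,dz$.

Let $\varphi_0(z)=e^{-z/\mu}/\mu$. The ratio $\varphi/\varphi_0$ rises
strictly up to $\lambda$ and then falls strictly to zero. So
$\varphi-\varphi_0$ is positive on a bounded interval and negative outside
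its closure. Let $A$ be the affine function that agrees with $e^{-z/2}$ at
the ends of that interval. The two densities have equal mass and equal mean,
so strict convexity gives
\[
q-\frac{2}{2+\mu}
=\int_0^\infty\bigl[e^{-z/2}-A(z)\bigr][\varphi(z)-\varphi_0(z)]\,dz<0.
\qedhere
\]
\end{proof}

\end{document}
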